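\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\alg}{{\rm alg}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\pig}{\overline{\pi}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rH}{H}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pro}[1][Proof]{\noindent{\it #1:} }{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{On the anabelian geometry of cusps in genus $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- Stix showed that over a large class of
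fields, among them $\bQ^\ab$, a hyperbolic curve of genus $0$ is determined by
its fundamental group extension together with the inertia subgroups. We give a
short proof which needs only the covers $t\mapsto t^n$ in place of Belyi's
theorem. Over $\bQ^\ab$ the ambiguity left by Kummer theory disappears because
a complex number is determined by its distances from the three cube roots of
unity.
\end{quotation}

\setcounter{tocdepth}{1}{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{The weak anabelian problem}
Let $k$ be a field \textbf{of characteristic $0$} with algebraic closure
$k^\alg$ and absolute Galois group $\Gal_k$. For a geometrically connected
curve $U/k$ we put $\pig_1(U)=\pi_1(U\otimes k^\alg)$ and write $\pi_1(U/k)$
for the extension
\[ 1\to\pig_1(U)\to\pi_1(U)\to\Gal_k\to 1. \]
The weak form of Grothendieck's anabelian problem \cite{Gr} asks whether this
extension determines a hyperbolic curve up to isomorphism.

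We consider hyperbolic curves of genus $0$. Thus $U\otimes k^\alg$ is a
projective line with at least three points removed, the \textbf{cusps} of $U$.
Neither the cusps nor any other point of the completion of $U$ need be
$k$-rational. A \textbf{double ratio} of $U$ is the position of a fourth cusp
in a coordinate that puts three cusps at $0,1,\infty$. An isomorphism
$\pi_1(U/k)\to\pi_1(V/k)$ is an isomorphism of pro-finite groups over $\Gal_k$.
It is \textbf{weight preserving} if it maps every element of a cuspidal inertia
group of $U$ into a cuspidal inertia group of $V$.

\subsection{The theorem}
For a field $K$ we set $\widehat{K^\ast}=\varprojlim_n K^\ast/(K^\ast)^n$. The
following conditions are labelled as in \cite{St} Theorem 30.
\begin{itemize}
\item[(A)] For every prime $p$ the field $k$ has a valuation, nontrivial on
$\bQ$, whose value group is a subgroup of $\bQ$ that is not $p$-divisible.
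\item[(B)] The curve $U$ does not have potentially good reduction at some
discrete valuation of $k$: there are a valuation $\nu$ on $k^\alg$ with
$\nu(k^\ast)=\bZ$ and a double ratio $\lambda$ of $U$ with $\nu(\lambda)\neq0$.
\item[(C)] The field $k$ is algebraic over $\bQ$ and $k\bQ^\ab/\bQ^\ab$ is
finite.
\item[(D)] The field $k$ is finitely generated over a subfield $k_0$, and
$U\otimes k^\alg$ is not defined over $k_0^\alg$: some double ratio of $U$ is
transcendental over $k_0$.
\item[(E)] For all finite extensions $K/k$ the map $K^\ast\to\widehat{K^\ast}$
is injective.
\end{itemize}

\begin{thm}[Stix, \cite{St} Theorem 36]\label{thm:main}
Let $U$ and $V$ be hyperbolic curves of genus $0$ over $k$. Assume (C), or (D),
or (E) together with one of (A) and (B). Then $U\cong V$ over $k$ if and only if
there is a weight preserving isomorphism $\ph:\pi_1(U/k)\to\pi_1(V/k)$.

More precisely, every such $\ph$ induces a bijection between the cusps, and
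exactly one $k$-isomorphism $U\to V$ induces the same bijection.
\end{thm}

\begin{rmk}
Condition (A) in \cite{St} asks for a valuation that serves two primes at once,
and so implies ours. Conditions (B) and (D) are stated in the geometric form in
which the proof in \cite{St} uses them. Appendix \ref{app} shows that the
theorem would be false if bad reduction and nonconstancy were required over $k$
only.
\end{rmk}

\subsection{Earlier work}
The recovery of double ratios by Kummer theory is due to Nakamura \cite{Na},
who treated finitely generated fields and already made use of a cyclic cover.
Stix \cite{St} attaches to $\ph$ a degree $\ep\in\hat\bZ^\ast$ and shows that
$\ph$ raises the Kummer classes of double ratios to the power $\ep$. Two things
then remain to be done: to show $\ep=1$, and to pass from Kummer classes back
to elements of the field. For the first, Stix proves $\ep=\pm1$ and excludes
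the sign case by case. For the second, he bounds the double ratios of roots of
unity $p$-adically and finds a cover that violates the bound. Both steps use
Belyi's theorem, and the descent to $k$ uses \cite{Na} Theorem 6.1.

Short arguments with cyclic covers are known over more special fields.
Tsujimura \cite{Ts} proves a pro-$p$ theorem over subfields of rank $1$ valued
fields of mixed characteristic $(0,p)$ whose value group has no nontrivial
$p$-divisible element. Yamaguchi \cite{Ya} Theorem 6.3 proves a metabelian
pro-$\ell$ theorem over fields finitely generated over $\bQ$. These results
need only a quotient of the fundamental group, but neither applies to a field
containing $\bQ^\ab$. The idea of determining $\ep$ from the numbers $1-\zeta$,
which we use under (A), is Tsujimura's, see the introduction of \cite{Ya}.

\subsection{Plan of the proof}
Section \ref{sec:fields} contains two elementary lemmas on fields. Sections
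\ref{sec:inertia} and \ref{sec:kummer} prove directly what we need from the
theory of Nakamura and Stix. The outcome is one formula: in suitable
coordinates the bijection $a\mapsto a'$ of cusps satisfies
\[ a'-b'=(a-b)^\ep \quad\text{in } \widehat{K^\ast}. \]
In Section \ref{sec:orientation} we apply a valuation to the formula and read
off $\ep=1$, with no sign to exclude.

The main simplification comes in Section \ref{sec:genus0}. Under (C) or (E) the
formula now says that $a\mapsto a'$ preserves euclidean distances. On the cover
$t\mapsto t^3$ this isometry fixes the vertices of a triangle, so it is the
identity. Under (D) we shorten a computation of Stix. The descent to $k$ is
automatic, because the isomorphism that we find is unique.

Besides Kummer theory and basic algebraic number theory, the proof uses only
the standard description of the fundamental group of a curve recalled in
Section \ref{subsec:cusps}.

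\subsection{Notation}
The letter $K$ denotes a finite extension of $k$ in $k^\alg$. From now on we
write $\widehat{K^\ast}=\rH^1(K,\hat\bZ(1))$ additively and denote the Kummer
class of $x\in K^\ast$ by $\kappa(x)$. We call $x$ \textbf{divisible} if
$\kappa(x)=0$, that is, if $x$ is an $n$th power in $K$ for all $n$. The
component of $\ep\in\hat\bZ$ in $\bZ_p$ is $\ep_p$.

\section{Divisible elements and valuations}\label{sec:fields}

\begin{lem}\label{lem:fields}
\begin{enumerate}
\item If (C) holds, then (A) holds, and the divisible elements of $K^\ast$ are
roots of unity.
\item If (D) holds, then (B) holds, and the divisible elements of $K^\ast$ are
algebraic over $k_0$.
\end{enumerate}
\end{lem}
\begin{pro}
(1) Given $p$, choose a prime $\ell\neq p$. An $\ell$-adic valuation takes
values in $\frac1{\ell-1}\bZ[1/\ell]$ on $\bQ^\ab$, hence in
$\frac1e\bZ[1/\ell]$ on $k$ for some $e\geq1$. This gives (A).

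Let $x\in K^\ast$ be divisible, and choose a finite extension $F/\bQ$ with
$x\in F$ and $K\subset F\bQ^\ab$. For each prime $p$ the polynomial $T^p-x$ has
a root in an abelian extension of $F$. If it is irreducible over $F$, this root
generates a Galois extension of degree $p$, which contains $\mu_p$. As
$[F(\mu_p):F]$ divides $p-1$, we then have $\mu_p\subset F$. So for almost all
$p$ the polynomial is reducible, which means that $x$ is a $p$th power in $F$,
see \cite{La} VI Theorem 9.1. Hence $x$ and these roots are units of the ring
of integers of $F$. The unit group is finitely generated, so $x$ is torsion.

(2) Let $x\in K$ be transcendental over $k_0$. Complete $x$ to a transcendence
basis and extend the $x$-adic valuation of the resulting rational function
field to $K$. We obtain a discrete valuation with $\nu(x)>0$, so $x$ is not
divisible. Taking for $x$ a transcendental double ratio and $K=k(x)$ gives (B).
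\end{pro}

\begin{lem}\label{lem:val}
Let $\nu$ be a $\bQ$-valued valuation on $k^\alg$ such that $\nu(k^\ast)$ is
not $p$-divisible. If $x,y\in K^\ast$ and $\ep\in\hat\bZ$ satisfy
$\kappa(y)=\ep\kappa(x)$, then $\nu(y)=\ep_p\nu(x)$ in $\bQ_p$.
\end{lem}
\begin{pro}
The powers of $p$ in the denominators of $\nu(k^\ast)$ are bounded, and
$\nu(k^\ast)$ has finite index in $\nu(K^\ast)$. After scaling $\nu$ we thus
have $\nu(K^\ast)\subset\bZ_p$, and then $\nu$ extends to a $\hat\bZ$-linear
map $\widehat{K^\ast}\to\bZ_p$.
\end{pro}

\section{Cusps and inertia}\label{sec:inertia}

\subsection{Standard facts}\label{subsec:cusps}
We view $\pi_1(U)$ as the Galois group over $k(U)$ of the function field $M$ of
a universal pro-\'etale cover. It permutes the places $\tilde a$ of $M$ above
the cusps $a$, and the orbits of $\pig_1(U)$ form the $\Gal_k$-set of cusps.
The stabilizer of $\tilde a$ is its \textbf{decomposition group} $D$, which
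surjects onto $\Gal_k$ if $a$ is rational. Its \textbf{inertia group} is
$I=D\cap\pig_1(U)$. The action on the roots of a local parameter defines the
\textbf{tame character} $\tau:I\xrightarrow{\sim}\hat\bZ(1)$, which is
invariant under conjugation by $\pig_1(U)$.

The geometric fundamental group of a curve of genus $g$ with $r$ cusps has the
pro-finite presentation
\begin{equation}\label{eq:pres}
\Big\langle \alpha_1,\beta_1,\dots,\alpha_g,\beta_g,\gamma_1,\dots,\gamma_r
\ \Big|\ \prod_i[\alpha_i,\beta_i]\cdot\gamma_1\cdots\gamma_r=1\Big\rangle,
\end{equation}
see \cite{SGA1} XIII Corollaire 2.12. Here $\gamma_j$ generates an inertia
group above the $j$th cusp. The $\gamma_j$ come from positively oriented loops,
so they all have the same tame character.

\subsection{The bijection of cusps}
From now on $\ph:\pi_1(U/k)\to\pi_1(V/k)$ is a weight preserving isomorphism
for two hyperbolic curves of genus $0$. No condition on $k$ is needed before
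Section \ref{sec:orientation}.

\begin{lem}\label{lem:cusps}
The map $\ph$ sends inertia groups onto inertia groups and decomposition groups
onto decomposition groups. It thereby induces a $\Gal_k$-equivariant bijection
$a\mapsto a'$ from the cusps of $U$ to the cusps of $V$.
\end{lem}
\begin{pro}
Two different places $\tilde a,\tilde b$ lie above different cusps of some
connected finite \'etale cover of $U\otimes k^\alg$. This cover has at least
three cusps, so by (\ref{eq:pres}) the inertia groups of the two cusps are
different in its abelianised fundamental group. Hence a place is determined by
its inertia group $I$. It follows that $D$ is the normalizer of $I$, and that
the cusps correspond equivariantly to the $\pig_1(U)$-conjugacy classes of
inertia groups. The same holds for $V$.

As $I$ is pro-cyclic, $\ph(I)$ lies in an inertia group $J$ of $V$. The abelian
subgroup $\ph^{-1}(J)$ of $\pig_1(U)$ contains $I$, hence normalizes it, hence
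equals it. So $\ph(I)=J$, and the normalizers correspond as well. The resulting
map on cusps is equivariant and injective. It is bijective because $\pig_1$ is
free of rank one less than the number of cusps.
\end{pro}

\subsection{The degree}
\begin{lem}\label{lem:degree}
There is an $\ep\in\hat\bZ^\ast$, the \textbf{degree} of $\ph$, such that
$\tau\circ\ph=\ep\tau$ on all inertia groups of $U$.
\end{lem}
\begin{pro}
Above each cusp $a$ we have $\tau\circ\ph=\ep_a\tau$ for some
$\ep_a\in\hat\bZ^\ast$. For $a\neq b$, the presentation (\ref{eq:pres}) gives a
homomorphism $\chi:\pig_1(V)\to\hat\bZ(1)$ which is $\tau$ on inertia above
$a'$, is $-\tau$ above $b'$, and is $0$ above the other cusps. Applying
$\chi\circ\ph$ to the relation $\gamma_1\cdots\gamma_r=1$ of $\pig_1(U)$ yields
$\ep_a=\ep_b$.
\end{pro}

\section{Kummer theory of cusps}\label{sec:kummer}

\subsection{Adapted coordinates}
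Choose $K$ such that all cusps of $U$ and $V$ are $K$-rational, and restrict
$\ph$ to the fundamental groups of the base changes $U_K$ and $V_K$. We may
enlarge $K$ at any time. Coordinates $t:U_K\hookrightarrow\bP^1_K$ and
$u:V_K\hookrightarrow\bP^1_K$ are \textbf{adapted} if $0,1,\infty$ are cusps of
both curves and
\[ 0'=0,\qquad 1'=1,\qquad \infty'=\infty. \]
Every ordered triple of distinct cusps of $U$ determines such a pair of
coordinates.

\subsection{Differences of cusps}
A unit $f$ on $U_K$ has a Kummer class
$\kappa(f)\in\rH^1(\pi_1(U_K),\hat\bZ(1))$, given by the cocycle
$\gamma\mapsto(\gamma(f^{1/n})/f^{1/n})_n$. On an inertia group above $a$ it
equals $\ord_a(f)\,\tau$. If $\ord_a(f)=0$, then on the decomposition group $D$
of a place $\tilde a$ above $a$ it equals the inflation of $\kappa(f(a))$.
Indeed, exactly one $n$th root of $f/f(a)$ takes the value $1$ at $\tilde a$,
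and so $D$ fixes this root.

\begin{prop}\label{prop:diff}
In adapted coordinates we have $\ph^\ast\kappa(u)=\ep\kappa(t)$, and any two
different finite cusps $a,b$ of $U$ satisfy
\begin{equation}\label{eq:diff}
\kappa(a'-b')=\ep\,\kappa(a-b).
\end{equation}
\end{prop}
\begin{pro}
For a finite cusp $b$ consider the class
\[ \delta_b=\ph^\ast\kappa(u-b')-\ep\kappa(t-b). \]
By Lemma \ref{lem:degree} it vanishes on all inertia groups. These generate
$\pig_1(U)$, so $\delta_b$ is inflated from $\widehat{K^\ast}$. We restrict it
to a decomposition group $D$ above a finite cusp $a\neq b$. The group $\ph(D)$
is a decomposition group above $a'$, and inflation along
$D\twoheadrightarrow\Gal_K$ is injective. Hence
\[ \delta_b=\kappa(a'-b')-\ep\kappa(a-b), \]
and it remains to show $\delta_b=0$. The right hand side is symmetric in $a$
and $b$, because $2\kappa(-1)=0$ and $\ep$ is odd. So all $\delta_b$ are equal,
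and $a=1$, $b=0$ shows that they vanish.
\end{pro}

\subsection{Cyclic covers}
Fix adapted coordinates and $n\geq1$, and let $K$ contain all $n$th roots of
the finite cusps of $U$ and $V$. In particular $\mu_n\subset K$. Let
$U_n\to U_K$ and $V_n\to V_K$ be the finite \'etale covers $t_n^n=t$ and
$u_n^n=u$. They are again hyperbolic curves of genus $0$, with coordinates $t_n$
and $u_n$. Their cusps are rational and include $0$, $\infty$ and $\mu_n$.

\begin{lem}\label{lem:cover}
The map $\ph$ restricts to a weight preserving isomorphism
$\pi_1(U_n/K)\to\pi_1(V_n/K)$ of the same degree $\ep$, which sends cusps above
$a$ to cusps above $a'$. For a suitable choice of the root $u_n$ the
coordinates $t_n,u_n$ are adapted, and $\zeta'=\zeta^\ep$ for all
$\zeta\in\mu_n$.
\end{lem}
\begin{pro}
The groups $\pi_1(U_n)$ and $\pi_1(V_n)$ are the kernels of the $\mu_n$-valued
characters $\kappa(t)$ and $\kappa(u)$ modulo $n$. They correspond under $\ph$
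because $\ph^\ast\kappa(u)=\ep\kappa(t)$. The inertia groups of a cover are the
intersections of those of the base with the corresponding open subgroup. Hence
the restriction is weight preserving and sends cusps above $a$ to cusps above
$a'$. The covers are unramified above $1$, so there the inertia groups and tame
characters do not change, and neither does the degree.

Multiplying $u_n$ by an $n$th root of unity we achieve $1'=1$. If
$\gamma\in\pig_1(U)$ acts on the cusps of $U_n$ as the rotation by $\zeta$,
then $\ph(\gamma)$ acts on those of $V_n$ as the rotation by $\zeta^\ep$, again
because $\ph^\ast\kappa(u)=\ep\kappa(t)$. Both actions are given by conjugation
of inertia groups. So $(\zeta x)'=\zeta^\ep x'$ for all cusps $x$ of $U_n$, and
we take $x=1$.
\end{pro}

In particular, (\ref{eq:diff}) holds for the cusps of $U_n$ with the same
$\ep$.

\section{Orientation}\label{sec:orientation}

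\begin{prop}\label{prop:one}
If (A) or (B) holds, then $\ep=1$.
\end{prop}
\begin{pro}
Assume (A). Given $p$, extend the valuation provided by (A) to a valuation
$\nu$ on $k^\alg$. Let $\ell$ be the prime with $\nu(\ell)>0$, and let $\zeta$
be a primitive $\ell$th root of unity. Formula (\ref{eq:diff}) for the cusps
$1,\zeta$ of $U_\ell$ and Lemma \ref{lem:val} give
\[ \nu(1-\zeta^\ep)=\ep_p\,\nu(1-\zeta). \]
Both valuations equal $\nu(\ell)/(\ell-1)\neq0$. Hence $\ep_p=1$ for every $p$.

Assume (B). Choose adapted coordinates in which a cusp $a\neq0,\infty$ has
$\nu(a)\neq0$. Interchanging $0$ and $\infty$ if necessary, we have $\nu(a)>0$.
Formula (\ref{eq:diff}) and Lemma \ref{lem:val} give for every $p$
\[ \nu(a')=\ep_p\,\nu(a),\qquad \nu(a'-1)=\ep_p\,\nu(a-1)=0. \]
The second equation forces $\nu(a')\geq0$. By the first, all $\ep_p$ are equal
to one nonnegative rational number. This number is a unit at every prime, so it
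is $1$.
\end{pro}

\section{Anabelian geometry in genus $0$}\label{sec:genus0}

We now prove Theorem \ref{thm:main}. An isomorphism of curves clearly induces a
weight preserving isomorphism. Conversely, let $\ph$ be given. By Lemma
\ref{lem:fields} each of the hypotheses of the theorem implies (A) or (B), so
$\ep=1$ by Proposition \ref{prop:one}. Fix adapted coordinates. Formula
(\ref{eq:diff}) now says that
\begin{equation}\label{eq:div}
\frac{a'-b'}{a-b}\ \text{ is divisible in } K^\ast
\end{equation}
for any two different finite cusps $a,b$ of $U$, and likewise for $U_n$. We
show that $a'=a$ for every cusp $a$ of $U$.

\subsection{The triangle}\label{subsec:triangle}
Assume (C) or (E), so that divisible elements are roots of unity. Let
$a\neq0,1,\infty$ be a cusp of $U$, and let $x$ be a cusp of $U_3$ with
$x^3=a$. By Lemma \ref{lem:cover} we have $(x')^3=a'$, and $\zeta'=\zeta$ for
$\zeta\in\mu_3$. By (\ref{eq:div}) the three quotients $(x'-\zeta)/(x-\zeta)$
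are roots of unity. After embedding the finitely generated field
$\bQ(\mu_3,x,x')$ in $\bC$ we find
\[ |x'-\zeta|=|x-\zeta| \qquad\text{for all }\zeta\in\mu_3. \]
The points equidistant from two different points of the plane form a line, and
$\mu_3$ does not lie on a line. Hence $x'=x$ and $a'=a$.

\subsection{Function fields}
Assume (D), and suppose that $a'\neq a$ for some cusp $a$. For every finite
cusp $b$ with $b'=b$, Lemma \ref{lem:fields} and (\ref{eq:div}) show that
\[ c_b=\frac{a'-b}{a-b}-1=\frac{a'-a}{a-b} \]
is a nonzero element of $k_0^\alg$. Therefore $b/a=1-c_0/c_b$ lies in
$k_0^\alg$. The case $b=1$ gives $a\in k_0^\alg$, and then $b\in k_0^\alg$ for
all such $b$. Thus all finite cusps, whether moved or fixed, lie in $k_0^\alg$.
This contradicts (D).

\subsection{Descent}
In all cases the equation $u=t$ defines an isomorphism
$h:U\otimes k^\alg\to V\otimes k^\alg$ which induces $a\mapsto a'$ on the
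cusps. It is the only one, because an isomorphism of projective lines is
determined by its values at three points. The bijection $a\mapsto a'$ is
$\Gal_k$-equivariant by Lemma \ref{lem:cusps}, so every Galois conjugate of $h$
induces it too, and hence equals $h$. Therefore $h$ is defined over $k$, and
Theorem \ref{thm:main} is proved. \hfill$\square$

\begin{rmk}
Section \ref{subsec:triangle} proves the conclusion of Theorem \ref{thm:main}
whenever (A) or (B) holds and the divisible elements in all finite extensions
of $k$ are roots of unity.
\end{rmk}

\appendix

\section{Twisted curves and conditions (B) and (D)}\label{app}

The following example is not used above. It shows that a twist of a constant
curve must not be admitted in (B) or (D).

By \cite{As} Theorem 1.4, for almost all $\sigma\in\Gal_\bQ$ in the sense of
Haar measure the fixed field of $\sigma$ satisfies (E). Choose such a $\sigma$
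with $\sigma(\sqrt2)=-\sqrt2$. Let $k_0$ be its fixed field with $\sqrt2$
adjoined, and let $k=k_0(s)$ with $s$ an indeterminate. By the proof of Lemma
\ref{lem:fields}, a divisible element of a finite extension $K/k$ and its roots
in $K$ lie in the field of constants of $K$, which is finite over $k_0$. So $k$
satisfies (E).

Transport by $\sigma$ gives an isomorphism between the fundamental groups of
the two curves $\bP^1_{k_0}-\{0,1,\infty,\pm\sqrt2\}$, one for each sign. It is
an isomorphism over $\Gal_{k_0}$, because $\sigma$ centralizes this group. It
preserves the inertia groups and the quadratic character of $\sqrt t$, where
$t$ is the coordinate. Its base change along $\Gal_k\to\Gal_{k_0}$ therefore
preserves the quadratic character of $w=\sqrt{st}$. We obtain a weight
preserving isomorphism $\pi_1(U_+/k)\to\pi_1(U_-/k)$ for the double covers
\[ U_\pm={\mathbb A}^1_k-\{w(w^2-s)(w^2\mp\sqrt2\,s)=0\}. \]

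The curve $U_+$ has a cusp with residue field $k(\sqrt s)$. So it has no good
reduction over the valuation ring at $s=0$, and it is not the base change of a
curve over $k_0$. Yet $U_+$ and $U_-$ are not isomorphic over $k$. An
isomorphism would permute the only rational cusps $0$ and $\infty$, and so have
the form $w\mapsto cw^{\pm1}$. Comparing the ratios of the values of $w^2$ at
the other cusps would give $-\sqrt2=(\sqrt2)^{\pm1}$, which is false.

\end{document}
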